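\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\begin{center}
\Large{\bf Rigidity of point symmetries in homogeneous scalar--tensor cosmology}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Point transformations between anisotropic, spatially homogeneous cosmologies of vacuum scalar--tensor gravity are studied for an arbitrary homogeneous space in four or more space--time dimensions. The metric need not be diagonal and no reduced Lagrangian is required, so the whole of Bianchi class B is included. Every such transformation, continuous or discrete, is shown to rescale the supermetric and the potential by constants. A continuous symmetry that moves the dilaton exists precisely when the Einstein frame potential is exponential. For a self--interacting dilaton, one that also preserves cosmic time exists only in the Brans--Dicke theory with a cosmological constant. Exactly one further family of theories can have a duality that mixes the dilaton with the metric. It is conformal to the Brans--Dicke theory with $\Lambda=\Lambda_0+\Lambda_1e^{2(1+\omega)\Phi}$, and the duality exchanges the second term with spatial curvature.
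\end{abstract}

This paper determines which vacuum scalar--tensor theories admit point symmetries acting on the dilaton in their spatially homogeneous field equations. In $n+1$ dimensions, $n\geq3$, the action is \cite{ST}
\be\label{action}
S=\int\sqrt{-g}\,e^{-\Phi}\left[R-\omega(\Phi)(\nabla\Phi)^2-2\Lambda(\Phi)\right].
\ee
We take $\omega$ and $\Lambda$ to be real analytic on an interval, with $\omega>-n/(n-1)$. Constant $\omega$ gives the Brans--Dicke theory \cite{BD}, and constant $\Lambda$ is called a cosmological constant.

Lidsey \cite{L} proposed that symmetry singles out one of these theories. For $n=3$ and $\Lambda\neq0$, he found that the diagonal Bianchi type I Lagrangian has a Noether point symmetry acting on the volume and the dilaton only if $\omega$ and $\Lambda$ are constant. His extension to the rest of class A assumes that one of the symmetry conditions splits into two. For class B it was suggested only for models that have a Lagrangian, which in general they do not \cite{MT}. He also asked what discrete symmetries the anisotropic models possess beyond the isotropic scale factor duality \cite{SFD}.

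Noether and Lie symmetries have since been computed type by type for diagonal, four--dimensional Lagrangian models \cite{CMRS,CLP,TP}. Christodoulakis, Dimakis and Terzis \cite{CDT} showed that fixing the lapse loses symmetries, and that the infinitesimal point symmetries of a minisuperspace Lagrangian are homotheties of its Jacobi metric. The role of the conformal frame is treated in \cite{TPBC}. Clancy, Lidsey and Tavakol \cite{CLT} found Brans--Dicke dualities for types I, II, ${\rm VI}_0$ and ${\rm VII}_0$ and for the Kantowski--Sachs and locally rotationally symmetric (LRS) type III models. They found none for types V, VIII and IX.

Here all anisotropic homogeneous models are treated at once, with an arbitrary lapse and for finite transformations of arbitrary form. We first prove that every point transformation between such models is a similarity of the supermetric (Result 1). We then find all theories in which it can mix the dilaton with the metric (Result 2). This yields the uniqueness of the Brans--Dicke theory claimed in \cite{L}, for every Bianchi type and in every dimension (Result 3). The method is to treat the momentum constraint as a nonholonomic constraint, and to use the fact that the potential is a sum of two exponentials of the logarithmic volume.

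The substitutions
\be\label{frame}
\tilde g=e^{-2\Phi/(n-1)}g,\qquad d\psi=\Big(\omega+\frac{n}{n-1}\Big)^{1/2}d\Phi,\qquad V(\psi)=2\Lambda e^{2\Phi/(n-1)}
\ee
bring the Lagrangian to the Einstein form $\tilde R-(\tilde\nabla\psi)^2-V$. Theories with the same $V$, up to $\psi\to\pm\psi+{\rm constant}$, are conformally equivalent. We call $V$ {\em exponential} if $V=V_0e^{k\psi}$, where $V_0$ or $k$ may vanish. The Brans--Dicke theory with a cosmological constant is of this kind, with $k=\frac{2}{n-1}(\omega+\frac{n}{n-1})^{-1/2}$. This gives every $k>0$, and $k=0$ is the limit $\omega\to\infty$.

Let a Lie group, not necessarily connected, act transitively with compact isotropy on an $n$--manifold. The line element is
\be
d\tilde s^2=-v^2d\tau^2+h(\tau),\qquad v=\sqrt{\det h},
\ee
where $h$ is any invariant metric and the determinant refers to a fixed invariant density. This choice of lapse is immaterial, since we shall compare solutions as unparametrized curves. With $M=\frac12h^{-1}\dot h$, the field equations are
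\begin{gather}
\dot M=v^2\Big(\frac{V}{n-1}\,{\bf 1}-{\rm Ric}_h\Big),\qquad \ddot\psi=-\tfrac12v^2V_\psi, \label{evol}\\
\tr M^2-(\tr M)^2+\dot\psi^2+v^2(V-R_h)=0,\qquad {\rm div}_h\,\dot h=0. \label{constr}
\end{gather}
The contracted Bianchi identity propagates the constraints (\ref{constr}), so all initial data that satisfy them give a solution. Write $h=e^{2x/\sqrt{n(n-1)}}\gamma$ with $\det\gamma=1$, and $q=(x,\psi,\gamma)$. The first constraint becomes $G(\dot q,\dot q)+W=0$, where
\begin{gather}
G=-dx^2+d\psi^2+\tfrac14\tr(\gamma^{-1}d\gamma)^2,\\
W=W_b+W_c,\qquad W_b=e^{bx}V(\psi),\qquad W_c=-e^{cx}R_\gamma,
\end{gather}
and the constants $b>c>0$ are given by $b^2=4n/(n-1)$ and $bc=4$. The second constraint confines $\dot q$ to the distribution $D$ spanned by
\[
T=\partial_x,\qquad E=\partial_\psi
\]
and the invariant tensors $\delta\gamma$ that are traceless and divergence--free.

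On a dense open set of metrics $\gamma$, both $D$ and the distribution generated by its brackets have constant rank. The latter is integrable and solutions stay in its leaves. A {\em model} is a connected open piece $Q$ of such a leaf. It is {\em anisotropic} if ${\rm rank}\,D\geq3$, that is, if the constraints allow some shear. This holds for every Bianchi type, including the exceptional ${\rm VI}_{-1/9}$, and for the Kantowski--Sachs universe. Diagonal and LRS metrics are included by enlarging the isotropy group. For example, the models of \cite{L} are obtained by adjoining the automorphisms that reverse two of the three basis vectors.

From now on $\ip{\cdot}{\cdot}$ denotes $G$ restricted to $D$, where it is Lorentzian. The gradient $\nabla f$ is the section of $D$ with $\ip{\nabla f}{w}=wf$ for all $w\in D$, and we write $f_\xi=\xi f$. Since the brackets of $D$ span the tangent space of $Q$, $\nabla f=0$ implies that $f$ is constant. Let $P$ be the space of constant linear combinations of $T=-\nabla x$ and $E=\nabla\psi$.

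The field equations have a mechanical form whether or not there is a Lagrangian. Let $w=(\delta h,\delta\psi)\in D$ and $J=\frac12h^{-1}\delta h$. The variation of the scalar curvature is $\delta R=-2\tr({\rm Ric}\,J)+{\rm div\,div}\,\delta h-\Delta\tr\delta h$ \cite{B}. The last two terms vanish, because $\delta h$ is invariant and divergence--free. The covariant acceleration of $q(\tau)$ is represented by $(\dot M,\ddot\psi)$, and by Eq.~(\ref{evol}) its scalar product with $w$ is
\[
\tr(\dot MJ)-\tr\dot M\tr J+\ddot\psi\,\delta\psi
=-v^2\big[(V-R_h)\tr J+\tr({\rm Ric}\,J)+\tfrac12V_\psi\delta\psi\big]=-\tfrac12\,wW .
\]
This is d'Alembert's principle for the constraint $\dot q\in D$. Consequently, where $W\neq0$, any function $f$ on $Q$ evolves along a solution according to
\be\label{motion}
\ddot f=Hf(\dot q,\dot q)+\tfrac12\ip{\dot q}{\dot q}\ip{\nabla\ln|W|}{\nabla f}.
\ee
Here $Hf$ is the symmetric bilinear form on $D$ that gives $\ddot f$ for the free constrained motion, in which the force is omitted. Both $G$ and $D$ are products, so a free motion combines uniform motion in the $(x,\psi)$ plane with an independent motion of $\gamma$. Hence
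\be\label{product}
Hx=H\psi=0,\qquad Hf(\xi,w)=w(f_\xi)\qquad(\xi\in P,\ w\in D).
\ee

We shall need two properties of conformal vector fields. Call $Z$ {\em conformal with factor $\rho$} if its flow preserves $D$ and ${\cal L}_ZG=2\rho G$ on $D$. The fields in $P$ are conformal with factor zero. The bracket of two conformal fields is conformal with factor $Z_1\rho_2-Z_2\rho_1$. Differentiating $\ip{\nabla f}{w}=wf$ along $Z$ gives the first property,
\be\label{bracket}
[Z,\nabla f]=\nabla(Zf)-2\rho\nabla f .
\ee
The second is where anisotropy enters:
\begin{quote}
$(*)$ If $Z$ is a nowhere vanishing conformal section of $D$ and $fZ$ is also conformal, then $f$ is constant.
\end{quote}
Indeed, ${\cal L}_{fZ}G-f{\cal L}_ZG$ is the quadratic form $w\mapsto2(wf)\ip{Z}{w}$ on $D$. Its rank is at most two, so it is a multiple of $G$ only if it vanishes.

Now let $Q$ and $Q'$ be anisotropic models, for the moment of possibly different theories and dimensions. Primes will always refer to $Q'$. A {\em point equivalence} is a diffeomorphism between connected open subsets of $Q$ and $Q'$ which, together with its inverse, carries unparametrized solution curves to solution curves. A {\em point symmetry} is a point equivalence of a model with itself. We work on domains where $W$ and $W'$ do not vanish. When $\Lambda\not\equiv0$ this excludes only a nowhere dense set. We identify the two domains by the map and write
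\[
K=\partial_{x'},\qquad L=\partial_{\psi'}
\]
for the basis of $P'$.

The tangents to solution curves at a point fill the open cone $W\ip{w}{w}<0$ in $D$. The two cones must agree, so $D'=D$ and the two metrics have the same null cone. Lorentzian forms with the same null cone in three or more dimensions are positive multiples of each other. Thus
\be
G'=\Omega^2G=\chi^{-2}G\quad\mbox{on }D,\qquad \chi=1/\Omega>0,
\ee
and $W/W'>0$. Our first aim is to show that $\Omega$ is constant.

We begin by relating $W'$ to $W$. Put $z=\frac12\ln(W/W')$ and $u=z+\ln\Omega$. The two Hamiltonian constraints give $d\tau'=\pm e^ud\tau$ along each solution. Let $f$ be a constant linear combination of $x'$ and $\psi'$, so that $H'f=0$. Comparing Eq.~(\ref{motion}) for the two models, and using $d^2f/d\tau'^2=e^{-2u}(\ddot f-\dot u\dot f)$, we find
\[
Hf(w,w)=(wu)(wf)-\ip{\nabla z}{\nabla f}\ip{w}{w}.
\]
This holds on an open cone and therefore for all $w\in D$. By Eq.~(\ref{product}),
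\be\label{first}
\nabla f_\xi=\tfrac12(u_\xi\nabla f+f_\xi\nabla u)-\ip{\nabla z}{\nabla f}\,\xi\qquad(\xi\in P).
\ee

There is a second expression for $\nabla f_\xi$. The field $\eta=\nabla'f=\chi^2\nabla f$ belongs to $P'$. It preserves $G'$, so it is conformal for $G$ with factor $\rho=\chi_\eta/\chi$. Since $\xi$ is a gradient, Eq.~(\ref{bracket}) with $Z=\eta$ gives
\be\label{comm1}
[\xi,\eta]=2\rho\,\xi-\nabla\ip{\xi}{\eta}.
\ee
With $Z=\xi$ it gives $[\xi,\eta]=2\chi\chi_\xi\nabla f+\chi^2\nabla f_\xi$. Equating the two, with $\ip{\xi}{\eta}=\chi^2f_\xi$, we obtain
\begin{gather}
\nabla f_\xi=(\ln\Omega)_\xi\nabla f+f_\xi\nabla\ln\Omega-\ip{\nabla\ln\Omega}{\nabla f}\,\xi, \label{second}\\
\chi[\xi,\eta]=\chi_\eta\,\xi+\chi_\xi\,\eta-\ip{\xi}{\eta}\nabla\chi . \label{comm2}
\end{gather}
Set $\delta=z-\ln\Omega$ and $\xi=T$. The difference of Eqs.~(\ref{first}) and (\ref{second}) is
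\be\label{delta}
\delta_T\nabla f+f_T\nabla\delta=2\ip{\nabla\delta}{\nabla f}\,T .
\ee
Its scalar product with $\nabla f$ is $\delta_T\ip{\nabla f}{\nabla f}=f_T\ip{\nabla\delta}{\nabla f}$. For $f=x'\pm\psi'$ the gradient is null, so $f_T\neq0$ and $\ip{\nabla\delta}{\nabla f}=0$. By linearity the latter holds for $f=x'$ too. For this $f$ the gradient is timelike, so we get $\delta_T=0$, and then $\nabla\delta=0$ from Eq.~(\ref{delta}). Thus
\be\label{WW}
W'=\kappa\chi^2W
\ee
with $\kappa$ a positive constant. For unconstrained systems this is Weyl's theorem that conformal metrics with the same geodesics are homothetic \cite{W}, applied to the Jacobi metric $WG$. The separate argument is needed because $D$ may not be integrable.

We next restrict the form of $\chi$, in analogy with Liouville's theorem on conformal maps of flat space. Since $\ip{\xi}{[\xi,\eta]}=\xi\ip{\xi}{\eta}$, Eq.~(\ref{comm1}) implies $\xi\ip{\xi}{\eta}=\rho\ip{\xi}{\xi}$. A second bracket with $\xi$ therefore gives
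\be\label{double}
[\xi,[\xi,\eta]]=2\rho_\xi\,\xi-\ip{\xi}{\xi}\nabla\rho .
\ee
If $\xi$ is null, the conformal field on the left is $2\rho_\xi\xi$, so $\rho_\xi$ is constant by $(*)$. Null fields span $P$. Hence {\em $\rho_\xi$ is constant for every $\xi\in P$}.

Keeping $\xi$ null, take the bracket of $\xi$ with Eq.~(\ref{comm2}). The terms $\chi_\xi[\xi,\eta]$ cancel, and Eq.~(\ref{double}) shows that
\be\label{parallel}
\ip{\xi}{\eta}\nabla\chi_\xi-\chi_{\xi\xi}\,\eta\quad\mbox{is a multiple of $\xi$, for every $\eta\in P'$.}
\ee
Suppose that $\chi_{\xi\xi}\neq0$ on an open set. At each point of it some nonzero $\eta\in P'$ is orthogonal to $\xi$, and is then parallel to $\xi$ by (\ref{parallel}). There are only two null directions in $P'$, so on a smaller open set $\xi$ is a multiple of one fixed $\eta$. By $(*)$ the multiple is constant. Then $\xi$ preserves both $G$ and $G'$, so $\chi_\xi=0$, a contradiction.

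Thus $\chi_{\xi\xi}=0$. Taking $\eta=K$ in (\ref{parallel}), we find $\nabla\chi_\xi=\mu\xi$ for some function $\mu$. The two null directions $\xi_\pm$ give the same $\mu$, because $\xi_+\xi_-\chi=\xi_-\xi_+\chi$. So $\nabla\chi_\xi=\mu\xi$ for all $\xi\in P$. Interchanging the two models replaces $\chi$ by $\Omega$, and we conclude that
\be\label{liouville}
\nabla(K\Omega)\quad\mbox{is a multiple of }K .
\ee

Let $\rho=K\chi/\chi$ now be the conformal factor of $K$, and define
\[
s=\ip{T}{K},\qquad A=[T,K],\qquad B=[T,A].
\]
Here $s\neq0$, since $T$ and $K$ are timelike. Eqs.~(\ref{comm1}), (\ref{comm2}) and (\ref{double}) become
\be\label{AB}
A=2\rho T-\nabla s=\rho T+\frac{\chi_TK-s\nabla\chi}{\chi},\qquad B=2\rho_TT+\nabla\rho .
\ee
As $\rho_T$ is constant, $[T,B]=0$. Because $K\Omega=-\rho/\chi$, (\ref{liouville}) says that $\nabla\rho-\rho\nabla\chi/\chi$ is a multiple of $K$. The scalar product with $T$ shows that the coefficient is $(\rho_T-\rho\chi_T/\chi)/s$. Substituting into Eq.~(\ref{AB}) gives the identity
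\be\label{identity}
\rho A+sB=(\rho^2+2s\rho_T)\,T+\rho_TK .
\ee

We now use the dependence of the potentials on the volume. Introduce the operator $\hat K=\chi^{-2}\circ K\circ\chi^2=K+2\rho$. By Eq.~(\ref{WW}),
\be
(T-b)(T-c)W=0,\qquad(\hat K-b')(\hat K-c')W=0 .
\ee
We have $[T,\hat K]=A+2\rho_T$ and $[T,[T,\hat K]]=B$, so $({\rm ad}\,T)^3\hat K=0$. Interchanging the models and conjugating by $\chi^2$ gives $({\rm ad}\,\hat K)^3T=0$. The expansion
\[
(T-\lambda)^N\hat K=\sum_j\binom Nj\big(({\rm ad}\,T)^j\hat K\big)(T-\lambda)^{N-j}
\]
then shows that $\hat K$ preserves each generalized eigenspace of $T$. Likewise $T$ preserves those of $\hat K$.

Split $W$ into two eigenfunctions of $\hat K$. The operator $(T-b)(T-c)$ annihilates their sum and preserves the two generalized eigenspaces, so it annihilates each of them. Each therefore splits into two eigenfunctions of $T$. By the same reasoning, the resulting pieces are still eigenfunctions of $\hat K$. Hence
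\be\label{split}
W=\sum_{\lambda=b,c}\ \sum_{\lambda'=b',c'}F_{\lambda\lambda'},\qquad TF_{\lambda\lambda'}=\lambda F_{\lambda\lambda'},\qquad\hat KF_{\lambda\lambda'}=\lambda'F_{\lambda\lambda'} .
\ee

Near any point one of these functions, say $F$, is nonzero. Commutators of $T$ and $\hat K$ annihilate it, so $AF=-2\rho_TF$ and $BF=0$. Applying Eq.~(\ref{identity}) to $F$ gives
\be\label{key}
\lambda(\rho^2+2s\rho_T)+\lambda'\rho_T=0 .
\ee
Since $\lambda\neq0$ and $\rho_T$ is constant, the gradient of this equation is $\rho\nabla\rho+\rho_T\nabla s=0$. By Eq.~(\ref{AB}) this means $\rho_TA=\rho B$.

If $\rho_T\neq0$, then $B$ vanishes nowhere, because $\ip{B}{T}=-\rho_T$. Both $A$ and $B$ are conformal, so $(*)$ makes $\rho$ constant, a contradiction. Hence $\rho_T=0$, and Eq.~(\ref{key}) gives $\rho=0$. Thus $K\chi=0$, and by interchanging the models $T\chi=0$.

Eq.~(\ref{AB}) now reads $A=-s\nabla\chi/\chi$ and $B=0$. Differentiating $\ip{K}{K}=-\chi^2$ twice along $T$ gives $\ip{A}{A}=0$. So $\nabla\chi$ has zero norm and is orthogonal to the timelike vector $T$, which forces $\nabla\chi=0$. Finally, Eqs.~(\ref{second}) and (\ref{comm2}) reduce to $\nabla f_\xi=0$ and $[\xi,\eta]=0$. We have proved

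\medskip\noindent
{\bf Result 1.} {\em Every point equivalence between anisotropic homogeneous models satisfies $G'=\Omega^2G$ on $D$ and $W'=\kappa W$, with $\Omega$ and $\kappa$ positive constants. The fields $T,E,K,L$ commute, and the derivatives of $x',\psi'$ with respect to $x,\psi$, and of $x,\psi$ with respect to $x',\psi'$, are constant.}
\medskip

Here $\chi^2$ has been absorbed into $\kappa$. We turn to the question of which theories have dualities. Let both models belong to the same theory, so that $b'=b$ and $c'=c$, and suppose that $V$ is not exponential. We call a point equivalence {\em elementary} if, locally,
\be\label{elementary}
x'=x+x_0,\qquad\psi'=\pm\psi+\psi_0,\qquad\gamma'=\gamma'(\gamma).
\ee
Such a map does not mix the dilaton with the Einstein frame metric. Comparing the coefficients of $e^{bx}$ in $W'=\kappa W$ shows that it also requires $V(\pm\psi+\psi_0)$ to be a constant multiple of $V(\psi)$.

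Introduce the constants $p=Kx$, $r=K\psi$, $p'=Tx'$ and $r'=T\psi'$. On functions of $(x,\psi)$, $K$ acts as $p\partial_x+r\partial_\psi$. In Eq.~(\ref{split}) we now have $\hat K=K$ and
\[
W_\lambda=F_{\lambda b}+F_{\lambda c},\qquad W'_{\lambda'}=\kappa(F_{b\lambda'}+F_{c\lambda'}).
\]
Each $F_{\lambda\lambda'}$ is obtained by applying a polynomial in $K$ to $W_\lambda$, or a polynomial in $T$ to $W'_{\lambda'}$. In particular, $F_{bb}$ is a function of $(x',\psi')$ alone, and
\be\label{indep}
EF_{c\lambda'}=0,\qquad LF_{\lambda c}=0 .
\ee

Suppose first that $r=0$. Then $KW_b=pb\,W_b$, so either $p=1$ or $p=c/b$. If $p=1$, then $W_b=F_{bb}$ depends only on $(x',\psi')$. Therefore $\nabla\ln|W_b|=-bT+(V_\psi/V)E$ lies in the plane spanned by $K$ and $L$. So does its bracket with $E$, which is $(V_\psi/V)_\psi E$. The coefficient is nonzero on a dense set, since $V$ is not exponential. Hence $T,E$ and $K,L$ span the same plane. It follows that $K=T$, $\Omega=1$ and $L=\pm E$, and the map is elementary.

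The same alternative applies to the inverse map if $r'=0$. Moreover $p=-s$ and $p'=-\Omega^2s$, so the reversed Schwarz inequality for timelike vectors gives $pp'\geq1$. Thus $p$ and $p'$ cannot both equal $c/b$, and the map is elementary whenever $r=r'=0$.

For a map that is not elementary we may therefore assume $r\neq0$, after inverting it if necessary. Then $(K-b)(K-c)W_b=0$ is a second--order equation for $V$ with constant coefficients. Its solution is
\be\label{two}
V=V_1e^{k_1\psi}+V_2e^{k_2\psi},\qquad pb+rk_1=b,\qquad pb+rk_2=c,
\ee
where $V_1V_2\neq0$ because $V$ is not exponential. By analyticity this form holds for all $\psi$. We have $F_{bb}=V_1e^{bx+k_1\psi}$ and $F_{bc}=V_2e^{bx+k_2\psi}$.

If $r'$ vanished, $W'_b$ would be an eigenfunction of $T$. Since $F_{bb}\neq0$, this would give $p'=1$ and the map would be elementary. So $r'\neq0$, and the two terms of $W_b'$ have different eigenvalues under $T$. Consequently
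\[
\kappa F_{bb}=V_ie^{bx'+k_i\psi'},\qquad\kappa F_{cb}=V_je^{bx'+k_j\psi'},\qquad\{i,j\}=\{1,2\}.
\]
Let $Y_1,Y_2,Y_3$ be the gradients of $\ln|F_{bb}|$, $\ln|F_{bc}|$ and $\ln|F_{cb}|$. Then
\begin{gather*}
Y_1=-bT+k_1E=\Omega^2(-bK+k_iL),\\
Y_2=-bT+k_2E,\qquad Y_3=\Omega^2(-bK+k_jL).
\end{gather*}
We compute $\ip{Y_1}{Y_2}$ and $\ip{Y_1}{Y_3}$ in two ways: from these expressions, and by letting $Y_1$ act on $\ln|F_{bc}|$ and $\ln|F_{cb}|$ with the help of Eqs.~(\ref{split}) and (\ref{indep}). The outcome is
\[
k_1k_2-b^2=-4\Omega^2,\qquad\Omega^2(k_1k_2-b^2)=-4 .
\]
Therefore $\Omega=1$ and
\be\label{kk}
k_1k_2=b^2-4=\frac4{n-1}.
\ee
The norm of $Y_1$ gives $k_i^2=k_1^2$. As $k_1$ and $k_2$ are distinct and of the same sign, $i=1$. The map thus preserves the $V_1$ term, and identifies the $V_2$ term of each model with a part of the curvature term of the other.

Choose the sign of $\psi$ so that $k_2>0$. Define a constant $\omega$ by $k_2^2=4\omega+b^2$, and a conformal frame by $\Phi=2\psi/k_2$. Eqs.~(\ref{frame}) and (\ref{kk}) then give
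\be\label{family}
\Lambda(\Phi)=\Lambda_0+\Lambda_1e^{2(1+\omega)\Phi},\qquad\omega={\rm constant}\neq-1,\qquad\Lambda_0\Lambda_1\neq0 .
\ee
The value of $\omega$ is fixed by the spatial geometry. Indeed $W_c=F_{cb}+F_{cc}$, and $Y_3=\nabla\ln|F_{cb}|$ satisfies
\be\label{geometry}
\ip{Y_3}{Y_3}=4\omega,\qquad Y_3F_{cc}=-4F_{cc}.
\ee
We arrive at

\medskip\noindent
{\bf Result 2.} {\em If $V$ is not exponential, every point equivalence between anisotropic homogeneous models of the theory is elementary, with one exception. The exception requires the theory to be conformally equivalent to the Brans--Dicke theory (\ref{family}). The map then exchanges the $\Lambda_1$ term with a curvature term obeying Eq.~(\ref{geometry}).}
\medskip

The continuous symmetries follow from this. Consider a local one--parameter group of point symmetries, with parameter $\epsilon$. The argument also allows the flow to carry $Q$ into neighbouring leaves. We say that it {\em moves the dilaton} if the $\psi$ component of its generator is not identically zero, and we work near a point where this component is nonzero.

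Suppose that $V$ is not exponential. The exceptional maps of Result 2 have $|r|=(b-c)/|k_1-k_2|$, whereas $r\to0$ as $\epsilon\to0$. For small $\epsilon$ the maps are therefore elementary, and $V(\psi+\psi_0(\epsilon))=C(\epsilon)V(\psi)$ with $d\psi_0/d\epsilon\neq0$. Differentiation at $\epsilon=0$ shows that $V$ is exponential, a contradiction.

Conversely, let $V=V_0e^{k\psi}$. The translation
\[
x\to x+k\epsilon,\qquad\psi\to\psi+(c-b)\epsilon
\]
multiplies both $W_b$ and $W_c$ by $e^{ck\epsilon}$. By Eqs.~(\ref{evol}) and (\ref{constr}) it maps solutions to solutions after a constant rescaling of $\tau$. It moves the dilaton in every model.

The symmetries sought in \cite{L} leave the Lagrangian invariant in the cosmic time $t$ of the metric $g$, so they also preserve $dt$ along solutions. We have
\[
dt=N\,d\tau,\qquad N=e^{bx/2+\Phi/(n-1)},\qquad W_b=2\Lambda N^2 .
\]
Let $\Lambda\not\equiv0$, and let a flow that moves the dilaton preserve $dt$. Then $V$ is exponential, so $W_b$ is an eigenfunction of $K$ and $W'_b$ is an eigenfunction of $T$. For small $\epsilon$ both eigenvalues equal $b$ by continuity, and hence $W_b'=\kappa W_b$. Also $(N'/N)^2=(d\tau/d\tau')^2=\kappa/\Omega^2$. Regarding $\Lambda$ as a function of $\psi$, we find
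\be\label{lambda}
\Lambda(\psi')=\Omega^2\Lambda(\psi).
\ee

If $\Lambda$ were not constant, $\psi'$ would depend on $\psi$ alone. Since $N'/N$ is constant, so would $x'-x$. The orthogonality of $\nabla x'$ and $\nabla\psi'$ then makes $x'-x$ constant, so that $\Omega=1$ and $\psi'=\psi+\psi_0(\epsilon)$. Differentiating Eq.~(\ref{lambda}) at $\epsilon=0$ gives $\Lambda_\psi=0$, a contradiction.

So $\Lambda$ is constant. Then $2\Lambda e^{2\Phi/(n-1)}=V_0e^{k\psi}$ makes $\Phi$ affine in $\psi$, and $\omega$ is constant too. Conversely, when both are constant, a shift of $\Phi$ at fixed $g$ only rescales the action (\ref{action}). This establishes

\medskip\noindent
{\bf Result 3.} {\em An anisotropic homogeneous model has a continuous point symmetry that moves the dilaton if and only if $V$ is exponential. When $\Lambda\not\equiv0$, it has such a symmetry preserving cosmic time if and only if $\omega$ and $\Lambda$ are both constant.}
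\medskip

The exception in Result 2 does occur. Take a diagonal metric $g$ with lapse $N$ and scale factors $e^{a_i}$, and put $\varphi=\Phi-\sum a_i$. Suppose that its spatial curvature is a single exponential,
\[
R_0e^{2\sigma},\qquad\sigma=\sum\sigma_ia_i,\qquad\sum\sigma_i=-1,
\]
and let $\nu=\sum\sigma_i^2$. In four dimensions we have the following examples.
\begin{center}
\begin{tabular}{llcc}
model & $(\sigma_1,\sigma_2,\sigma_3)$ & $R_0$ & $\nu-1$\\ \hline
type II & $(1,-1,-1)$ & $-1/2$ & $2$\\
Kantowski--Sachs, $a_2=a_3$ & $(0,-\frac12,-\frac12)$ & $2$ & $-1/2$\\
LRS type III, $a_2=a_3$ & $(0,-\frac12,-\frac12)$ & $-2$ & $-1/2$\\
type V, $2a_1=a_2+a_3$ & $(-\frac13,-\frac13,-\frac13)$ & $-6$ & $-2/3$
\end{tabular}
\end{center}
In these models $D$ is integrable, so d'Alembert's principle reduces to Lagrange's equations on the leaf. For the theory (\ref{family}) with $\omega=\nu-1$ and $\Lambda_1=-R_0/2$, the Lagrangian is
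\[
e^{-\varphi}\Big\{N^{-1}\Big[-\dot\varphi^2+\sum\dot a_i^2+\nu\dot\Phi^2\Big]+N\Big[R_0\big(e^{2\sigma}+e^{2\nu\Phi}\big)-2\Lambda_0\Big]\Big\}.
\]
It is invariant under
\be\label{duality}
\Phi'=\frac\sigma\nu,\qquad a_i'=a_i+\sigma_i\Big(\Phi-\frac\sigma\nu\Big),\qquad N'=N .
\ee
To see this, note that the map interchanges $\sigma$ and $\nu\Phi$. It fixes $\varphi$ and the components of $(a_i)$ orthogonal to $(\sigma_i)$, and it respects the linear relations in the table. For $\Lambda_0\neq0$ these models have a duality that mixes the dilaton with the metric, although by Result 3 no continuous symmetry moves the dilaton.

When $1/\nu$ is an integer, the theory (\ref{family}) is the Kaluza--Klein reduction on an Einstein space of that dimension. Eq.~(\ref{duality}) is then simply the interchange of the internal space with a curved external factor. The type II duality has $1/\nu=1/3$ and does not arise in this way. For $\Lambda_0=0$ the potential is exponential, so these maps are also dualities, in another conformal frame, of a Brans--Dicke theory with a cosmological constant. For type V, where none was found in \cite{CLT}, that theory has $\omega=-6/5$ and $\Lambda>0$.

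Our results also give non--existence statements for the diagonal class A models. With $h={\rm diag}(e^{2\alpha_i})$ and structure constants $m_i\in\{0,\pm1\}$,
\[
W_c=\tfrac12\sum_im_i^2e^{4\alpha_i}-\sum_{i<j}m_im_je^{2\alpha_i+2\alpha_j}.
\]
Here $G$ is flat and $D$ is the whole tangent space, so by Result 1 every point equivalence is affine in $(\alpha_i,\psi)$. The exponent $4\alpha_i$ has squared norm $8$ and is orthogonal to $2\alpha_i+2\alpha_j$. If two of the $m_i$ are nonzero, every exponent of $W_c$ is therefore orthogonal to another one. Eq.~(\ref{geometry}) would instead require one of them to have scalar product $-4$ with all the others. Within these models the exception in Result 2 thus occurs only for type II with $\omega=2$.

For types VIII and IX the exponential potentials can be excluded as well. A symmetry permutes the exponents of $W$ and preserves orthogonality. The exponent of $W_b$, if present, has scalar product $-4$ with all six exponents of $W_c$, so these six are permuted among themselves. Their sum is a multiple of $x$, and their orthogonal complement is spanned by $\psi$. Hence all point symmetries of the diagonal types VIII and IX are elementary, in every theory.

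Some remarks on the scope of the results are in order. Anisotropy cannot be dispensed with. In the flat isotropic model the solution curves are geodesics of $WG$. For $V=\sinh^2(b\psi/4)$ and $y_\pm=e^{b(x\pm\psi)/4}$ we have
\[
WG=-\frac4{b^2}(y_+-y_-)^2dy_+dy_- .
\]
The isometry $y_\pm\to y_\pm+\epsilon$ moves the dilaton and does not rescale $G$ by a constant. Isotropic potentials with such charges are well known \cite{FSS}. Result 3 shows that, for a non--exponential potential, no such symmetry exists once a single shear mode is allowed.

We have not listed the symmetries that leave the dilaton fixed, such as those induced by automorphisms of the isometry group, since they depend on the homogeneous space. Nor have we considered transformations that depend on the velocities, or explicitly on the time of a fixed gauge.

In summary, point transformations between anisotropic homogeneous cosmologies are similarities of the supermetric, whatever the homogeneous space and whether or not a Lagrangian exists. The requirement that a continuous symmetry act on the dilaton selects the Brans--Dicke theory with a cosmological constant, up to the choice of conformal frame and the limit $\omega\to\infty$. Allowing discrete maps that mix the dilaton with the metric adds only the family (\ref{family}).

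\end{document}
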